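# Exact synchronization threshold and extreme events for mobile oscillators with distance dependent competitive interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oscillators on moving agents that repel at short range and attract at long range have been seen numerically to pass from synchrony to extreme events. We derive this transition for Stuart–Landau oscillators on random walkers, without averaging the network in time. For symmetry-preserving coupling above an explicit strength, one Lyapunov exponent $\lambda$ decides global synchronization, and the averaged network always misplaces the threshold. Just beyond the threshold, the fraction of time spent in extreme events is asymptotic to $\Sigma^{-2}\lambda\log(1/\lambda)$, where $\Sigma^2$ measures the fluctuations of the exponent. For many agents, the threshold converges to an explicit expression in two operators on the square. The same curve is the linear stability boundary for symmetry-breaking coupling with short time steps.

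**Index Terms:** Time varying networks, mobile agents, synchronization, extreme events, Lyapunov exponents.

## 1 Introduction

Synchronization of moving nodes is usually analysed by averaging. If the links change fast enough, the time-averaged Laplacian decides stability [2], [3]. This fails for slower motion [4]. At finite switching rates one mostly has mean-square criteria, Floquet analysis of prescribed schedules, or simulation [5]–[8]. For Stuart–Landau (SL) oscillators on fixed networks, sufficient conditions for global synchronization appear in [9].

Nag Chowdhury, Majhi and Ghosh [1] placed SL oscillators on random walkers that repel nearby agents and attract distant ones. Without repulsion, they obtained a threshold from the averaged Laplacian. With repulsion, they found numerically a boundary where synchrony gives way to on-off intermittency [10] and extreme events. They bounded the frequency of these events by $1/65$ using Cantelli's inequality. As far as we know, neither the boundary nor the statistics beyond it has been derived; see the reviews [5], [11].

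Several of our ideas have precedents. Benaïm and Strickler [12] related extinction and persistence to Lyapunov exponents for switched vector fields with a common zero. Linear scaling of moments at the onset of intermittency is known for low-dimensional stochastic equations [13], [14]. Takeuchi et al. [15] and Velasco et al. [16] argued that the largest exponent of globally coupled maps reflects the fluctuations of single units, and [16] identified it with a first-moment growth rate for positive independent multipliers. Ahmad and Tanzi [17] treat collective exponents rigorously, letting the size diverge before the time. Here the couplings have both signs, the driving is correlated, and time diverges first.

We prove a global synchronization criterion (Theorem 1), the asymptotic frequency of extreme events (Theorem 2), and a formula for the boundary in large networks (Theorems 3 and 4).

## 2 Mathematical framework

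We use the model of [1]. There are $N\ge3$ independent agents in $S=[-g,g]^2$. At each time $n\tau$, every agent moves a distance $v>0$, in a direction uniform among those that keep it in $S$. Let $P$ be the transition operator and $w(x)$ the fraction of admissible directions. Then $P$ is reversible for the probability measure $\mu\propto w(x)\,dx$. The configuration during $[n\tau,(n+1)\tau)$ is $X_n=(X_n^1,\dots,X_n^N)$, and $\mathcal F_n$ is its history.

Two agents are coupled with strength $k_R\le0$ if their distance is at most $\alpha>0$, and with strength $k_A>0$ otherwise. We assume
$$\alpha/\sqrt3+v<g,\tag{1}$$
which holds for the values $g=\alpha=10$, $v=2$ of [1]. Put $\rho(x)=\mu\{y:|x-y|\le\alpha\}$ and $\bar\rho=\int\rho\,d\mu$.

Let $L=L(X)$ be the Laplacian of the repulsive graph and $\Pi$ the orthogonal projection onto $\mathbf 1^\perp$. The coupling matrix is
$$B=\kappa L-a\Pi,\qquad a=Nk_A,\qquad \kappa=k_A-k_R.\tag{2}$$
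With symmetry-preserving coupling the states $z_i\in\mathbb C$ obey
$$\dot z_i=(1+\mathrm i\omega-|z_i|^2)z_i+(Bz)_i,\qquad\omega>0.\tag{3}$$
Symmetry-breaking coupling replaces $Bz$ by $B\operatorname{Re}z$.

In (3) we remove $\omega$ by a rotating frame. All solutions enter a fixed ball, in which we work. Let $R$ be the distance from $z$ to the synchronous circle $\mathcal M=\{e^{\mathrm i\psi}\mathbf 1\}$. The synchronization error is
$$E=\frac1{N-1}\sum_{i\ne j}|z_i-z_j|\asymp|\Pi z|.$$
A state is *collinear* if all $z_i$ lie on one line through the origin. Collinear states form an invariant null set.

Write $G_*$ for the complete repulsive graph. A *clique graph* splits the agents into at most three groups and links exactly the pairs within a group. Let $\mathcal O$ be the set of configurations inside a small central disc. Positive constants $c,C$ may change from line to line.

**Lemma 1.** *There are integers $n_0,j_0$ with the following properties.*

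*(a) $c\mu\le P^n(x,\cdot)\le C\mu$ for all $x$ and $n\ge n_0$.*

*(b) From $\mathcal O$, the law of the next three steps dominates $c$ times a law under which all graphs are complete and the final configuration is uniform on $\mathcal O$.*

*(c) Call the graph sequence $G_*^iG^jG_*^{i'}$ a loop if $G$ is a clique graph, $j$ is odd and $i,i'\ge j_0$. From $\mathcal O$, the agents produce any given loop and return to $\mathcal O$ with probability bounded below.*

*Proof.* Three steps with directions near $0,2\pi/3,4\pi/3$ nearly close a triangle. The map from directions to net displacement is a submersion there, so the displacement has a density bounded below near zero. This gives (b).

From any point, an interior path of bounded length leads to the centre. Pad it with closed paths of lengths two and three, and end with such a triple of steps. Then $P^k(x,\cdot)\ge c\mu$ on the central disc, for one $k$ and all $x$. Reversibility gives $P^{2k}(x,\cdot)\ge c\mu$ everywhere. For the upper bound, $w\ge1/4$, and five unconstrained steps have a bounded density because their Fourier transform $J_0(v|\cdot|)^5$ is integrable.

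For (c), use triples to carry the groups slowly to the vertices of a centred equilateral triangle of side just below $\alpha$. The graph stays complete. Take one step in a direction parallel to no side, fanning out the directions of the groups slightly. This stretches every side beyond $\alpha$. Rigid steps back and forth now hold $G$, and reversing the path restores $G_*$. By (1) the walls are not met. Nearby paths give the same graphs and have positive probability, uniformly in the starting point by (b). ∎

We often use the following *small-moment principle*. If $Z$ is bounded and $\mathbb EZ\le-1$, then $\mathbb Ee^{sZ}\le1-s/2$ for all small $s>0$. Iterating with the Markov property turns a uniformly negative logarithmic drift into exponential decay of small moments.

## 3 Results

### 3.1 Absence of repulsive interaction

**Proposition 1.** *If $k_R=0$, the transverse Lyapunov exponent is negative for every $k_A>0$ and $\tau>0$, for both couplings.*

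*Proof.* Now $B\le0$. Let $r,\phi\in\mathbf 1^\perp$ be the radial and tangential perturbations of the synchronous orbit. For symmetry-breaking coupling,
$$\tfrac12\tfrac d{dt}(|r|^2+|\phi|^2)=-2|r|^2+\xi^\top B\xi,\qquad \xi=r\cos\omega t-\phi\sin\omega t.$$
The right side is nonpositive. During a step with connected attractive graph, it vanishes identically only if $r=\phi=0$. By compactness, such a step contracts the norm by a fixed factor. These steps have positive frequency by Lemma 1. For symmetry-preserving coupling, replace $\xi^\top B\xi$ by $r^\top Br+\phi^\top B\phi$. ∎

The exact threshold without repulsion is therefore zero. The small positive value in [1] presumably reflects its finite integration time.

### 3.2 Interplay between attractive and repulsive interactions

In this subsection the coupling is symmetry-preserving.

#### 3.2.1 The transverse exponent

On $\mathbf 1^\perp$, put $U_n=e^{\kappa\tau L(X_{n-1})}\cdots e^{\kappa\tau L(X_0)}$ and
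$$\gamma=\lim_{n\to\infty}\tfrac1n\mathbb E\log\|U_n\|,\qquad\lambda=\gamma-a\tau.\tag{4}$$

**Lemma 2.** *(a) The matrices produced by loops, together with the scalars, generate a Zariski dense semigroup in $GL(\mathbf 1^\perp)$.*

*(b) $\gamma>\kappa\tau N\bar\rho$.*

*(c) There is a bounded function $\chi(X,u)$, uniformly Hölder in the direction $u$, with the following property. If $\ell(X,\xi)=\log|\xi|+\chi(X,\xi/|\xi|)$, then $\ell(X_n,U_n\xi)-n\gamma$ is a martingale. Its variance is $n\Sigma^2+O(1)$, uniformly in $X_0$ and $\xi$, with $\Sigma>0$.*

*Proof.* The graph $G_*$ acts as a scalar. The clique graph isolating agent $i$ has $L=(N-1)(\Pi-u_iu_i^\top)$, where $u_i=\Pi e_i/|\Pi e_i|$. The Zariski closure is a group, and its Lie algebra contains each $u_iu_i^\top$. The $u_i$ span $\mathbf 1^\perp$ and are pairwise non-orthogonal, so the commutators span all antisymmetric matrices. Conjugation by rotations then gives all symmetric matrices. This proves (a).

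A Zariski dense semigroup is strongly irreducible and proximal [18]. For products of i.i.d. invertible matrices with these properties and integrable logarithmic norms, two facts are classical [19, Ch. III]. The top exponent is simple, and the normalized mean logarithmic growth of a unit vector converges to it uniformly in the vector.

Lemma 1(a,b) supplies renewal times with exponential tails, between which the products are i.i.d. Each single factor and its inverse are bounded. Both facts therefore pass to $U_n$, uniformly in $X_0$. The $N-1$ exponents sum to $\kappa\tau\,\mathbb E\operatorname{tr}L=\kappa\tau N(N-1)\bar\rho$, so simplicity gives (b).

For (c) we follow Le Page's method [19, Ch. V]. The projective distance $d$ satisfies
$$\frac{d(U_nu,U_nu')}{d(u,u')}\le\frac{\|\wedge^2U_n\|}{|U_nu|\,|U_nu'|}.$$
The small-moment principle gives
$$\mathbb E\,d(U_nu,U_nu')^s\le Ce^{-cn}d(u,u')^s.\tag{5}$$
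Let $Q$ be the transition operator of configuration and direction, and let $h$ be bounded and Hölder in $u$. By (5), the Hölder seminorm of $Q^nh$ decays exponentially. A further $n$ steps and Lemma 1(a) show that $Q^nh$ converges exponentially to a constant.

Take $h=\log|e^{\kappa\tau L}u|$ and $\chi=\sum_{n\ge0}(Q^nh-\gamma)$. This gives the martingale. The same convergence, applied to its conditional variance, gives $\Sigma^2$.

If $\Sigma=0$, the martingale converges. But arbitrarily long runs of $G_*$ occur, with growth $\kappa\tau N$ per step. So do long runs of a disconnected clique graph, with growth at most $\kappa\tau(N-1)$. This is a contradiction. ∎

The averaged network is stable when $a>\kappa N\bar\rho$. By (b), this criterion is too optimistic for every $N$ and $\tau$.

#### 3.2.2 Complete synchronization

Our global results use the condition
$$a>1+\kappa\lceil N/3\rceil.\tag{6}$$

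**Theorem 1.** *(i) If $\lambda<0$ and (6) holds, then $E\to0$ almost surely from every initial state.*

*(ii) If $\lambda>0$, then $\mathbb P(E\to0)=0$ from every non-collinear initial state.*

For the parameters of [1], condition (6) follows from $\lambda\le0$. The close pairs in $S^2$ have volume $400^2(\pi/4-1/3+1/32)>77330$, and $\int(1-w)=156/\pi$. Where $w<1$, the interaction disc meets $S$ in an area below $197.1$. Using $w(x)w(y)\ge w(x)+w(y)-1$ gives $\bar\rho>0.47$. For $N=100$, Lemma 2(b) then yields (6) whenever $\lambda\le0$ and $\kappa\ge1/13$. This covers all $k_A\ge0.1$.

The main obstacle is to exclude invariant sets from which $\mathcal M$ cannot be reached.

**Lemma 3.** *Assume (6), and let $\varepsilon>0$. For every large $k$, $\mathbb P(R\le\varepsilon\text{ after }k\text{ steps})$ is bounded below, uniformly in $X_0$, in $|z|\ge\varepsilon$, and locally in $a$.*

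*Proof.* Let $G$ be a clique graph with three groups of size at most $\lceil N/3\rceil$. Write $z=\bar z\mathbf 1+\zeta$ with $\zeta=\Pi z$. The map $z_i\mapsto|z_i|^2z_i$ is monotone, so while $G$ is held,
$$\tfrac d{dt}|\zeta|\le(1+\kappa\lceil N/3\rceil-a)|\zeta|.$$
Hence $z$ tends to $\mathcal M$ or to $0$, and the basin of $\mathcal M$ is open.

A *program* consists of finitely many loops followed by $G_*^jG^\infty$, with $j\ge j_0$. By Lemma 1 and compactness, it suffices to show that some program leads each $z\ne0$ to $\mathcal M$.

Suppose that the set $\mathcal Z$ of exceptions is nonempty. It is invariant under loops. It accumulates at $0$, since a loop may hold $G$ for a long time.

Run $G_*^jG^\infty$ from a small $z\in\mathcal Z$. While $G$ is held we must have $|\bar z|\le|\zeta|$, since otherwise $|\bar z|$ would not tend to zero. Put $\mathcal C(z)=N^{-1}\sum_i|z_i|^2z_i$. From $\dot{\bar z}=\bar z-\mathcal C(z)$ we obtain
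$$\bar z(0)=\int_0^\infty e^{-t}\mathcal C(z(t))\,dt=h_j(\zeta(0))+O(|z(0)|^5).$$
Here $h_j$ is the cubic obtained by inserting the solution of $\dot\zeta=(1+B)\zeta$.

Thus $h_{j+1}-h_j$ vanishes on every limiting direction $\zeta$ of $\mathcal Z$ at $0$. These directions are invariant under the loop matrices. By Lemma 2(a), the cubic vanishes at $M\zeta$ for every real matrix $M$ on $\mathbf 1^\perp$. Taking $M$ of rank one shows that it vanishes on all real vectors.

Now let $u$ be the centred indicator of the smallest group of $G$. Then $L_Gu=0$ and $\mathcal C(u)\ne0$. With $p'=2-3a<0$ and $p=p'+3\kappa N$, direct integration gives
$$h_{j+1}(u)-h_j(u)=\mathcal C(u)\,(1-p/p')\int_{j\tau}^{(j+1)\tau}e^{pt}dt\ne0.$$
This is a contradiction. ∎

Near $\mathcal M$ write $z_i=(1+r_i)e^{\mathrm i\psi_i}$ and $\phi=\Pi\psi$. Then $R\asymp|\phi|+|r|$ and
$$\dot\phi=(B+O(R))\phi,\qquad\dot r=(B-2)r+O(R^2).\tag{7}$$
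Define $Y=\ell(X,\phi)$ near $\mathcal M$, and $Y=\log|\operatorname{Re}z\wedge\operatorname{Im}z|$ elsewhere. The two expressions differ by $O(1)$ near $\mathcal M$.

The vectors $\operatorname{Re}z$ and $\operatorname{Im}z$ solve the same linear equation with bounded coefficients, so $Y$ has bounded increments. Moreover, $e^Y$ is comparable to $|z|$ times the distance to the collinear set. In particular $e^Y\le C|z|\min(|z|,E)$.

Let $\Delta$ denote the increment over $T$ steps. Expectations of increments are conditional on the present state. For small $s$, Lemma 2 and (7) give
$$\Delta Y=A+O(R^s),\qquad\mathbb EA=T\lambda,\qquad|\operatorname{Var}A-T\Sigma^2|\le C_0.\tag{8}$$
Here $A$ is the increment of $\ell$ under $\dot\phi=B\phi$, and $C_0$ does not depend on $T$. Away from $\mathcal M$, (8) holds trivially with any direction $\phi$.

At the origin the linearization is $\dot z=(1+B)z$. Apply Lemma 2 to the real and imaginary parts of $\Pi z$, and note that $\bar z$ grows at rate one. For $\lambda\ge0$ and large $T$, this gives
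$$\mathbb E\Delta\log|z|\ge1\quad\text{near }z=0.\tag{9}$$

*Proof of Theorem 1.* (i) By (7) and the small-moment principle, $\mathbb ER_T^s\le\frac12R_0^s$ near $\mathcal M$, for suitable $s$ and $T$. The maximal inequality shows that, from a smaller neighbourhood, $R\to0$ with probability at least $1/2$. By Lemma 3 and Lévy's zero–one law, almost surely either $R\to0$ or $z\to0$. In both cases $E\to0$.

(ii) If $E\to0$, the equation for $\bar z$ forces $R\to0$ or $z\to0$. In the first case $Y$ eventually has uniformly positive drift, by (8). In the second case $\log|z|$ does, by (9). Both quantities are bounded above and have bounded increments. This contradicts the strong law for martingales. ∎

#### 3.2.3 Extreme events

Let $\langle\cdot\rangle$ be any subsequential limit of averages over the times $n\tau$. Put $m=\langle E\rangle$ and $\sigma^2=\langle E^2\rangle-m^2$. In [1], extreme events are excursions above $H_S=m+8\sigma$.

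**Theorem 2.** *Fix $N,\tau,\kappa$ and the motion, with $\gamma>\tau(1+\kappa\lceil N/3\rceil)$. Vary $a$ so that $\lambda\downarrow0$. From every non-collinear initial state the following hold almost surely, with deterministic constants and rates.*

*(i) $\langle E^p\rangle\asymp\lambda$ for each $p>0$. Also $\langle1_{E>e_0}\rangle\asymp\lambda$ for some $e_0>0$ independent of $\lambda$.*

*(ii) If $b\to\infty$ and $\lambda b\to0$, then $\langle1_{E>e^{-b}}\rangle\sim2\lambda b/\Sigma^2$.*

*(iii) For each fixed $d>0$,*
$$\langle1_{E>m+d\sigma}\rangle\sim\frac{\lambda}{\Sigma^2}\log\frac1\lambda.$$

Thus $H_S\asymp\sqrt\lambda$, while bursts of fixed height recur forever. The leading frequency does not depend on the choice $d=8$.

*Proof.* We fix $s$ small, then $T$ large, and then take $\lambda$ small. Constants may depend on $s$ and $T$, but not on $\lambda$ or $b$.

*Step 1: collinear states.* Let $\mathcal V=(R/|z|)^s$, and first suppose that $z$ is collinear. Near $\mathcal M$ we then have $\phi=0$, and $r$ has exponent $\lambda-2\tau<0$. Near $0$ we have (9). So $\mathcal V$ contracts in mean over some block length $T_0$, outside a compact set $\mathcal K$ avoiding $\mathcal M$ and $0$.

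By Lemma 3 and the maximal inequality, the expected number of visits to $\mathcal K$ is at most $C\min(1,\mathcal V)$. Summing the drift inequality gives
$$\mathcal V\le\mathcal V^*:=\sum_{n\ge0}\mathbb E\mathcal V_{nT_0}\le C\mathcal V.$$
Since $\mathbb E\mathcal V^*_{T_0}=\mathcal V^*-\mathcal V$, the mean of $\mathcal V$ decays exponentially. Hence $\mathbb E\mathcal V_T\le\frac12\mathcal V$ for all large $T$.

For a general $z$ near $0$, this bound follows directly from (9). For any other $z$, compare with the nearest collinear state, at distance $O(e^Y)$. This gives $\mathbb E\mathcal V_T\le\frac12\mathcal V+Ce^{sY}$ everywhere. By Jensen's inequality, $V=\log(1+\mathcal V)$ satisfies
$$\mathbb E\Delta V\le-cR^s+Ce^{sY},\qquad|\Delta V|\le CR^s,\qquad V\le C(1+|Y|).\tag{10}$$
For a large constant $C_1$, the variable $Y^-=Y-C_1V$ therefore has drift at least $T\lambda-Ce^{sY}$.

*Step 2: time averages.* The drift of $Y^-$ is at least $T\lambda/2$ below some level. So a small exponential moment of $-Y^-$ stays bounded in time, and $Y^-_n,Y_n,V_n=o(n)$ almost surely.

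We average along each residue class modulo $T$; combining the classes recovers $\langle\cdot\rangle$. By the martingale strong law, bounded increments may be replaced by their conditional means. From $\langle\Delta Y\rangle=\langle\Delta V\rangle=0$ we get
$$c\lambda\le\langle R^s\rangle\le C\langle e^{sY}\rangle.\tag{11}$$

*Step 3: moments.* Near $\mathcal M$ put
$$W=s^{-1}\log(e^{sY}+|r|^s),\qquad\pi=|r|^se^{-sW}.$$
Elsewhere put $W=\log R$ and $\pi=0$. Then $W=\log R+O(1)$, and $W_n=o(n)$.

Let $A'$ be the increment of $\log|r|$ under the linear flow. Over $n$ steps, the mean of $A'-A$ is at most $-2\tau n+O(\sqrt n)$. Hence $\mathbb Ee^{s(A'-A)}\le\frac12$ for large $T$. The function $e^{sW}$ is $s$-Hölder in $(\phi,r)$, so (7) gives
$$\Delta W=A+s^{-1}\log\big(1+\pi(e^{s(A'-A)}-1)\big)+O(R^s).$$
Consequently
$$\mathbb E\Delta W\le T\lambda-c\pi+CR^s,\qquad\Delta W=A+O(\pi+R^s).\tag{12}$$

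For small $R$ it follows that $\mathbb P(\Delta W\le-c)\ge c$. If $\pi$ is small, use the variance of $A$. Otherwise use the negative drift.

Fix $0<p\le s$, and take the concave function $f$ with $f'(y)=(1-e^{p(y+b_0)})_+$. When $W\ge-b_0$ we have $\Delta f(W)\le0$. When $W<-b_0$,
$$\mathbb E\Delta f(W)\le f'(W)(T\lambda-c\pi+CR^s)-c_pe^{p(W+b_0)}.$$
For large $b_0$, half of the last term absorbs $CR^s$. Averaging gives
$$\langle(R^p+\pi)1_{W<-b_0-1}\rangle+\langle1_{-b_0-C\le W<-b_0}\rangle\le C_p\lambda.$$

By Lemma 3, a state with $W\ge-b_0$ and $|z|\ge\varepsilon$ enters the last band in bounded time with probability at least $c$. Such states therefore have frequency $O(\lambda)$.

Finally, (11) and $e^Y\le C|z|^2$ give $\langle1_{|z|<\varepsilon}\rangle\le C\varepsilon^{2s}\langle1_{|z|<\varepsilon}\rangle+C_\varepsilon\lambda$. Taking $\varepsilon$ small, we conclude that
$$\langle R^p\rangle+\langle\pi\rangle\le C_p\lambda\qquad(p>0).\tag{13}$$

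Now $E\le CR$, while (11) gives $\langle E^s\rangle\ge c\lambda$. Also
$$\langle E^s\rangle\le e_0^{s/2}\langle E^{s/2}\rangle+C\langle1_{E>e_0}\rangle.$$
Choosing $e_0$ small proves (i).

*Step 4: the distribution.* Take $f$ constant on $[0,\infty)$ with $f''=-1_{[-b,0]}$. It suffices to consider integer $b$. Apply Taylor's formula to $\langle\Delta f(W)\rangle=0$ and $\langle\Delta f(Y^-)\rangle=0$. By (13), all errors in (8), (10) and (12) contribute $O(\lambda)$, even after multiplication by $f'$. We obtain
$$\tfrac12(T\Sigma^2-C_0)\langle1_{W>-b+C}\rangle\le T\lambda b+C\lambda,$$
$$\tfrac12(T\Sigma^2+C_0+T^2\lambda^2)\langle1_{Y^->-b-C}\rangle\ge T\lambda b\,(1-\langle1_{Y^->-b}\rangle)-C\lambda.$$
Since $Y^--C\le\log E\le W+C$, every limit point of $\langle1_{E>e^{-b}}\rangle/(\lambda b)$ lies between $2T/(T\Sigma^2+C_0)$ and $2T/(T\Sigma^2-C_0)$. Letting $T\to\infty$ proves (ii).

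By (i), $m+d\sigma\asymp\sqrt\lambda$. Taking $b=\frac12\log(1/\lambda)+O(1)$ proves (iii). ∎

#### 3.2.4 The boundary in the coupling parameter space

The exponent $\gamma=\gamma_N(\theta)$ depends on the couplings and on $\tau$ only through $\theta=N\kappa\tau$. On $L^2(\mu)$ define
$$\mathcal Lf(x)=\int_{|x-y|\le\alpha}(f(x)-f(y))\,\mu(dy).$$
Writing $\operatorname{spr}$ for the spectral radius, put
$$\Gamma_1=\log\operatorname{spr}(e^{\theta\rho}P),\qquad\Gamma_2=\log\operatorname{spr}(e^{\theta\mathcal L}P),\qquad\Gamma=\max(\Gamma_1,\Gamma_2).\tag{14}$$

**Theorem 3.** *For every $\theta>0$, $\gamma_N(\theta)\to\Gamma(\theta)$ as $N\to\infty$.*

The limiting boundary is therefore
$$Nk_A\tau=\Gamma\big(N(k_A-k_R)\tau\big).$$
The term $\Gamma_1$ describes single agents that linger where repulsion is strong. The term $\Gamma_2$ describes a collective spatial pattern.

Below, $c,C$ do not depend on $N$ or $T$, and $\mathbf x=(x_n)$ is the path of one agent. Put $\varphi_{k,n}(\mathbf x)=\exp(\theta\sum_{k\le j<n}\rho(x_j))$. By Lemma 1(a), $P$ is compact, and $\mathbb E_x\varphi_{0,n}\asymp e^{\Gamma_1n}$ uniformly in $x$.

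We first show that random motion spreads out any nonconstant perturbation. Set $k=n_0+2$.

**Lemma 4.** *There is $k'>k$ with the following property. Let $\eta_{n+1}=e^{\theta\rho(x_n)}\eta_n+h_n(x_n)$, with deterministic bounded functions $h_n$ and any bounded initial pair $(x_0,\eta_0)$. Obtain $\eta'$ by redrawing the path between times $k$ and $k'$, conditionally on its endpoints. Then, for $p=1,2$,*
$$\mathbb E|\eta_{k'}-\eta'_{k'}|^p\ge c\inf_{t\in\mathbb R}\mathbb E|\eta_k-t|^p.$$

*Proof.* The continuous function $\rho$ increases as one moves inward from a corner, so it is not constant. Hence $\rho(x)+\rho(y)$ is not constant over admissible steps, since otherwise $P^2\rho=\rho$. There are thus two back-and-forth paths with different means of $\rho$.

Follow either path closely for a long time, with $n_0$ free steps before and after. By Lemma 1(a), for large $k'$ the two bridges satisfy $|\varphi_{k,k'}-\varphi'_{k,k'}|\ge c$ with probability at least $c$, given any $x_k$.

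Now $\eta_{k'}-\eta'_{k'}=(\varphi_{k,k'}-\varphi'_{k,k'})\eta_k+\beta$, where $\beta$ depends only on the bridges. Given $x_k$, the bridges are independent of $\eta_k$. So the left side of the claim is at least $c\delta^p$, where $\delta=\|\eta_k-\psi(x_k)\|_{L^p}$ and $\psi$ is a conditional median or mean.

At the cost of a bounded factor, reweight so that $x_{k-1}$ has law $\mu$. The variable $\eta_k$ is known at time $k-1$, so $\|\eta_k-P\psi(x_{k-1})\|_{L^p}\le\delta$. Therefore $\|\psi(x_k)-P\psi(x_{k-1})\|_{L^p}\le2\delta$. Conditioning on $x_k$ gives $\|\psi-P^2\psi\|_{L^p}\le2\delta$. By Lemma 1(a), $I-P^2$ is invertible on mean-zero functions in $L^p$. Thus $\psi$, and hence $\eta_k$, is within $C\delta$ of a constant. ∎

*Proof of Theorem 3.* We use the McDiarmid and Efron–Stein inequalities [20]. Here $U_n$ acts on $\mathbb R^N$, and the motion is stationary unless stated otherwise.

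*Step 1: finite-time expansion.* The Dyson series gives $e^{\theta\mathcal L}=e^{\theta\rho}+K$, where $K$ has a bounded symmetric kernel. This kernel is a continuous function minus
$$1_{|x-y|\le\alpha}\int_0^\theta e^{t\rho(x)+(\theta-t)\rho(y)}dt.$$

Expand $U_n$ in the same way, in powers of the adjacency matrices. The term of order $l\ge1$ in an entry is $1/N$ times an average over $l-1$ agents. Its summands are bounded by $e^{\theta n}(\theta n)^l/l!$. Replace normalized degrees by $\rho$ and averages by expectations. McDiarmid's inequality, summed over $l$, gives
$$(U_n)_{ij}=\varphi_{0,n}(X^i)\delta_{ij}+\frac{K_n(X^i,X^j)}N+\epsilon_{ij},\qquad\|\epsilon_{ij}\|_{L^p}\le\frac{C_{n,p}}{\sqrt N}\Big(\delta_{ij}+\frac1N\Big)\tag{15}$$
for every finite $p$. Sorting by the first and last use of $K$, and using reversibility,
$$K_n(\mathbf x,\mathbf y)=\sum_{0\le j\le l<n}\varphi_{l+1,n}(\mathbf x)\,K^{(l-j)}(x_l,y_j)\,\varphi_{0,j}(\mathbf y).\tag{16}$$
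Here $K^{(0)}=K$ and $K^{(j)}=KP(e^{\theta\mathcal L}P)^{j-1}K$.

The operator $e^{\theta\mathcal L}P$ is similar to a self-adjoint one, so $|K^{(j)}(x,y)|\le Ce^{\Gamma_2j}$. By (15), the matrix $\epsilon$ has norm at most $2N^{-1/3}$ on $\ell^1$ and $\ell^2$, except with probability smaller than any power of $1/N$.

*Step 2: upper bound.* From any starting configuration, the first two terms of (15) with $n=T$ multiply the mean $\ell^1$ norm by at most $CT^2e^{\Gamma T}+C_T/N$.

After $O(\log N)$ steps, Lemma 1(a) bounds the density of the configuration relative to $\mu^{\otimes N}$ by $2$. Then run $C'\log N$ blocks of length $T$. Exceptional blocks contribute negligibly, because all norms are at most $N^{O(1)}$. Given $\varepsilon>0$, choose $T$ and then $C'$ large. For every large $N$ we obtain an $n$ with
$$\sup_{X_0}\mathbb E\|U_n\xi\|_1\le e^{(\Gamma+\varepsilon)n}\|\xi\|_1\quad\text{for all }\xi.\tag{17}$$
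Hence $\limsup\gamma_N\le\Gamma$.

*Step 3: a criterion for lower bounds.* By (5), products started in the remote past converge in direction. This gives a solution $\xi_n\in\mathbf 1^\perp$ that is $\mathcal F_{n-1}$-measurable, has stationary direction, and has mean logarithmic growth $\gamma_N$.

Let $\Phi_n$ be a norm of $\xi_n$, possibly depending on $X_n$. Assume that its logarithmic increments are bounded in $L^2$, uniformly in $N$. Suppose that for each $\varepsilon>0$ there is $c>0$ such that, for all large $T$ and then all large $N$,
$$\mathbb P(\Phi_T\ge ce^{\Gamma'T}\Phi_0\mid\mathcal F_0)\ge c\quad\text{with probability at least }1-\varepsilon.\tag{18}$$
We claim that $\liminf\gamma_N\ge\Gamma'$. We may work along subsequences throughout.

Pass to a limit in law of the stationary increments. By Birkhoff's theorem, their forward and backward averages have a common limit, whose mean is $\lim\gamma_N$. Suppose that this common limit is below $\Gamma'-2\delta$ with probability above $2\varepsilon$. Backward averages are $\mathcal F_0$-measurable. By (18), the two averages of length $T$ then differ by at least $\delta$ with probability at least $c\varepsilon$, for all large $T$. This contradiction proves the claim.

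To verify (18), condition on $\mathcal F_0$ and on the paths of a set $J$ of agents. For $i\notin J$, define $\eta_n^i$ by replacing the field $N^{-1}\sum_jK_n(\cdot,X^j)\xi_0^j$ in (15) by its conditional mean and dropping $\epsilon$. These variables are conditionally independent. By (16), they obey the recursion of Lemma 4 with common functions $h_n$. We may therefore apply that lemma to a uniformly chosen $i\notin J$. Apart from the contribution of $\epsilon$,
$$\mathbb E|\xi^i_n-\eta^i_n|^2\le C_nN^{-2}\sum_{j\notin J}|\xi_0^j|^2.\tag{19}$$

*Step 4: the bound $\Gamma_1$.* Take $\Phi=\|\cdot\|_1$ and normalize $\Phi_0=1$. Assume that $\|\xi_0\|_\infty$ converges in law. Choose $\varepsilon_0$ so that the limit gives mass below $\varepsilon$ to $(0,\varepsilon_0]$.

Given $T$, choose a much smaller $\varepsilon_T$ and put $J=\{j:|\xi_0^j|>\varepsilon_T\}$. With probability at least $1-\varepsilon$, either $J$ is empty or some $|\xi_0^j|>\varepsilon_0$.

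By (19) and Chebyshev's inequality, each sum $\sum_{i\notin J}|\xi_n^i-t|$ with fixed $t$ and $n\le T$ is close to the conditional mean of $\sum_{i\notin J}|\eta_n^i-t|$. The error is of order $C_T\sqrt{\varepsilon_T}+o(1)$.

Also $\eta_T-\eta'_T=\varphi_{k',T}(\eta_{k'}-\eta'_{k'})$ and $\mathbb E|\eta_T|\ge\frac12\mathbb E|\eta_T-\eta_T'|$. Lemma 4 thus gives, up to an arbitrarily small error and exceptional probability,
$$\|\xi_T\|_1\ge ce^{\Gamma_1T}D,\qquad D=\inf_t\sum_{i\notin J}|\xi^i_k-t|.$$
If $J$ is empty, then $D\ge\frac12\|\xi_k\|_1\ge c$, because the entries sum to zero.

Otherwise, $|\xi^j_{k-1}|\ge\varepsilon_0/2$ for some $j\in J$. Draw the position of this agent at time $k-1$ twice, obtaining $y$ and $y'$. Up to $o(1)$ in $\ell^1$, the two resulting values of $\xi_k^i$, $i\notin J$, differ by
$$N^{-1}\xi^j_{k-1}\big(K(X^i_{k-1},y)-K(X^i_{k-1},y')\big).$$
With probability at least $c$, the circle of radius $\alpha$ about $y$ meets the interior of $S$. The function $K(\cdot,y)-K(\cdot,y')$ jumps across that circle. So, with probability at least $c$, its distance from the constants in $L^1(\mu)$ is at least $c$.

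Since $D$ is a seminorm, Lemma 1(a) and the law of large numbers show that one of the two draws has $D\ge c\varepsilon_0$. The draws have the same law. This proves (18) with $\Gamma'=\Gamma_1$.

*Step 5: the bound $\Gamma_2$.* We may assume $\Gamma_2>\Gamma_1>0$. By compactness there is a real nonconstant $f$ with $e^{\theta\mathcal L}Pf=\nu f$ and $|\nu|=e^{\Gamma_2}$. It is bounded, because both $K$ and $P^{n_0}$ map $L^2$ into $L^\infty$.

Put $\Lambda_n=\sum_if(X_n^i)\xi_n^i$ and $\Phi_n=|\Lambda_n|+\|\xi_n\|_2$. From (15) and (16),
$$\Lambda_T=\sum_j\big(\nu^TF_T(X^j)+e_j\big)\xi_0^j,\qquad\|e_j\|_{L^p}\le C_{T,p}N^{-1/2},\tag{20}$$
where
$$F_T(\mathbf x)=f(x_0)+\sum_{n<T}\nu^{-n-1}\varphi_{0,n+1}\big(f(x_{n+1})-Pf(x_n)\big).$$
Since $F_T$ is a martingale,
$$\Lambda_T=\nu^T\Lambda_0+Z_T\|\xi_0\|_2,\qquad\mathbb EZ_T^2\le C_T.\tag{21}$$
With $T=1$, this gives the bound on increments required in Step 3.

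Because $\Gamma_2>\Gamma_1$, the martingale $F_T$ is bounded in $L^q$ for some $q>1$. Its increment at time $n_0$ has mean modulus at least $c$, since $f\ne P^2f$. By Paley–Zygmund, two independent copies from the same starting point satisfy
$$\mathbb P(|F_T-F'_T|\ge c)\ge c\qquad(T>n_0).\tag{22}$$

Redraw all paths between $k$ and $k'$, keeping the same future, and put $\delta=\xi_{k'}-\xi'_{k'}$. Apply Lemma 4 with $p=2$, and (19) with $J$ empty. Since $\|\xi_k-t\mathbf 1\|_2\ge\|\xi_0\|_2$, the conditional mean of $\|\delta\|_2^2$ is at least $c\|\xi_0\|_2^2$. Also $\|\delta\|_2\le C\|\xi_0\|_2$. Thus $\|\delta\|_2\ge c\|\xi_0\|_2$ with probability at least $c$.

Apply (20) from time $k'$ to $\Lambda_T-\Lambda'_T$. The error vector $e$ depends only on positions from time $k'$ onward, and $\|e\|_\infty\to0$ in probability. Changing the bridge of agent $i$ changes $\xi_{k'}$ by at most $C(|\xi_0^i|+\|\xi_0\|_1/N)$ in $\ell^1$. The Efron–Stein inequality, applied to the independent bridges, gives
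$$\mathbb E(e\cdot\delta)^2\le C\|e\|_\infty^2\|\xi_0\|_2^2$$
conditionally on everything else. This term is negligible.

Given $\delta$ and $X_{k'}$, the main term is a sum of independent variables. Symmetrize it, and use (22) and the Paley–Zygmund inequality for random signs. Its modulus exceeds $c|\nu|^T\|\delta\|_2$ with probability at least $c$. Since $\Lambda_T$ and $\Lambda_T'$ have the same conditional law,
$$\mathbb P\big(|\Lambda_T|\ge c|\nu|^T\|\xi_0\|_2\mid\mathcal F_0\big)\ge c$$
with probability tending to one.

Finally, assume that $|\Lambda_0|/\|\xi_0\|_2$ converges in law on $[0,\infty]$. Outside probability $\varepsilon$, this ratio is either below a constant independent of $T$, or above any prescribed constant depending on $T$. In the first case the last display gives (18). In the second case (21) does. Hence $\liminf\gamma_N\ge\Gamma_2$. ∎

For small $\theta$ the spectral gap of $P$ gives $\Gamma_2=0$. Perturbation of the simple eigenvalue of $P$ then yields
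$$\Gamma=\theta\bar\rho+\frac{\theta^2}2\sum_{n\in\mathbb Z}\operatorname{Cov}(\rho(x_0),\rho(x_n))+O(\theta^3).$$
The first term is the averaged criterion. The second is strictly positive, because $\rho$ is not constant and $-1$ is not an eigenvalue of $P$. By convexity of $\Gamma_1$, we have $\Gamma>\theta\bar\rho$ for every $\theta>0$. The error made by averaging thus persists in large networks.

## 4 Symmetry-breaking coupling

**Theorem 4.** *Let $\omega>1$, and fix $\theta$ and $a\tau\ne\Gamma(\theta)$. For every large $N$ and all sufficiently small $\tau$, depending on $N$, the top transverse exponent for symmetry-breaking coupling has the sign of $\Gamma(\theta)-a\tau$.*

*Proof.* Let $\xi,\eta\in\mathbf 1^\perp$ perturb the real and imaginary parts. The diagonal coefficient of $\eta$ is $-1+\cos2\omega t$, and we remove its oscillating part by a periodic rescaling. Then
$$\dot\xi=(B+J_{11})\xi+J_{12}\eta,\qquad\dot\eta=J_{21}\xi-\eta,$$
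with bounded periodic scalar coefficients. Before rescaling $J_{12}=-\omega-\sin2\omega t$, so $|J_{12}|\ge c$.

Suppose $a\tau>\Gamma$. By (17) and Duhamel's formula, for a suitable $n$,
$$\mathbb E\|\xi_n\|_1\le(\tfrac12+C\tau)\|\xi\|_1+C\tau\|\eta\|_1,$$
$$\|\eta_n\|_1\le(e^{-n\tau}+C\tau^2)\|\eta\|_1+C\tau\|\xi\|_1.$$
So $\|\eta\|_1+\sqrt\tau\|\xi\|_1$ contracts in mean for small $\tau$.

Suppose $a\tau<\Gamma$, so that $\lambda>0$ for large $N$. Put $u=\xi/\tau$ and measure time in steps. Then
$$u'=(\tau B+O(\tau))u+J_{12}\eta,\qquad\eta'=O(\tau)\eta+O(\tau^2)u.$$
Let $\Phi=|u|+|\eta|$ and $D=\log(\Phi/|\eta|)$. By Lemma 2 there are $T,b$ such that $\mathbb E\Delta\log\Phi\ge1$ whenever $D\ge b$ and $\tau$ is small. While $D\le\log(1/\tau)$, we also have $\Delta D=\Delta\log\Phi+O(\tau)$.

From $D<b$, any fixed higher level is reached in bounded time with probability at least $c$. To see this, set $\tau=0$ in the error terms, so that $\eta_*=J_{12}\eta\ne0$ is constant. On $G_*$ we have $\tau B=\theta-a\tau>0$. Holding $G_*$ sends $|u|$ to infinity unless $u=-\eta_*/(\theta-a\tau)$. One step of a disconnected clique graph moves $u$ off that point. Lemma 1 and compactness make the bound uniform.

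From a sufficiently high level, the supermartingale $e^{-sD}$ shows that $D$ reaches $\log(1/\tau)$ before returning below $b$, with probability at least $1/2$. This takes at least $c\log(1/\tau)$ steps. Hence the fraction of time with $D<b$ tends to zero with $\tau$. Since $\Delta\log\Phi$ is bounded, $\log\Phi$ grows linearly. ∎

## 5 Discussion and Conclusion

For symmetry-preserving coupling under (6), the curve $\lambda=0$ separates almost sure global synchronization from its failure. A region of extreme events lies directly beyond it, and Theorem 2 replaces the bound $1/65$ of [1] by the asymptotic frequency. For many agents the curve is determined by (14), for both couplings when the time step is short.

The relevant measure of fast switching is $N\kappa\tau$, rather than $\tau$ alone. In [1] it is of order one at $k_A=1$, although $\tau=0.01$. The correction to averaging comes from spatial inhomogeneity: walls make $\rho$ nonconstant, so agents that stay in the interior meet more repulsion than the average agent.

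Some questions remain open. We do not treat $\lambda=0$, or global synchronization when (6) fails, and Theorem 3 gives no rate of convergence. For symmetry-breaking coupling our results are linear. They do not describe the cluster states or the inhomogeneous small oscillations reported in [1].
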